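\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}^*}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title[Factors generated by multiplication operators]{The types of the factors generated by multiplication operators on the Bergman space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
For a nonconstant bounded holomorphic function $\phi$ on the unit disk, let $\V(\phi)$ be the von Neumann algebra of operators on the Bergman space that commute with $M_\phi$ and $M_\phi^*$. We determine the types of the factors that arise in this way. They are $\mathrm{I}_1$, $\mathrm{I}_\infty$, $\mathrm{II}_1$, and $\mathrm{III}_\lambda$ with $\lambda\in(0,1]$ rational. Those not of type I are full, hence not hyperfinite, and their type and their invariant $\mathrm{Sd}$ are given by the degrees of the proper components of the curve $\phi(z)=\phi(w)$. For each nontrivial group $\Lambda$ of positive rationals we construct an interpolating Blaschke product $B$ such that $M_B$ generates the free Araki--Woods factor with invariant $\Lambda$.

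\section{Introduction}

Let $\D$ be the unit disk and $dA$ the area measure. The Bergman space $L_a^2(\D)$ consists of the holomorphic functions in $L^2(\D,dA)$. Throughout, $\phi$ is a nonconstant bounded holomorphic function on $\D$, and $M_\phi f=\phi f$ for $f\in L_a^2(\D)$. We write $\mathcal W^*(\phi)$ for the von Neumann algebra generated by $M_\phi$, and
$$\V(\phi)=\{M_\phi,M_\phi^*\}'$$
for its commutant. The projections in $\V(\phi)$ correspond to the reducing subspaces of $M_\phi$. Two projections are equivalent exactly when the two restrictions of $M_\phi$ are unitarily equivalent. These algebras have been studied for several classes of symbols \cite{DPW,DSZ,GH1,GH2,GH3,GHLZ,T,Zhu}, also in several variables \cite{HZ,Ti}; see the monograph \cite{GH4}.

We ask which factors can occur when no condition is imposed on the symbol. Our main result settles this at the level of types.

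\begin{thm}\label{main}
If $\V(\phi)$ is a factor, then its type is one of
$$\mathrm{I}_1,\qquad \mathrm{I}_\infty,\qquad \mathrm{II}_1,\qquad \mathrm{III}_\lambda\ \text{ with }\ \lambda\in\Q\cap(0,1].$$
Unless it is of type $\mathrm I$, it is full, and in particular not hyperfinite. Conversely, each of these types occurs for an interpolating Blaschke product $\phi$.
\end{thm}

Thus $M_\phi$ can generate a factor of type $\mathrm{III}_{2/3}$ or $\mathrm{III}_1$, but not one of type $\mathrm{III}_{1/\sqrt2}$ or $\mathrm{III}_0$.

For a finite Blaschke product, Douglas, Sun and Zheng \cite{DSZ} showed that $\dim\V(\phi)$ is the number of irreducible components of the curve
$$\mathcal S_\phi=\{(z,w)\in\D^2:\phi(z)=\phi(w)\},$$
and Douglas, Putinar and Wang \cite{DPW} showed that $\V(\phi)$ is abelian. Huang and Zheng \cite{HZ} extended the dimension formula to proper maps in several variables, where commutativity fails. For covering maps, Guo and Huang \cite{GH2} obtained group von Neumann algebras, among them the free group factors. All these algebras are finite. We know of no earlier symbol on $\D$ for which $\V(\phi)$ was shown not to be finite, and of no earlier restriction on the type that holds for all symbols.

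The type can be read off from $\mathcal S_\phi$. Call an irreducible component $C$ of $\mathcal S_\phi$ \emph{proper} if both coordinate projections $C\to\D$ are proper maps. Let $d_1(C)$ and $d_2(C)$ be their degrees, and put
$$\Lambda(\phi)=\{d_1(C)/d_2(C): C\text{ is a proper component of }\mathcal S_\phi\}.$$
This set turns out to be a subgroup of the multiplicative group $\Q_+$.

\begin{thm}\label{structure}
For every $\phi$, at least one of the following holds.
\begin{itemize}
\item[(1)] $\V(\phi)$ is of type $\mathrm I$. It is abelian if $\Lambda(\phi)=\{1\}$. Otherwise $\Lambda(\phi)$ is infinite cyclic and $\V(\phi)$ is not finite.
\item[(2)] $\Lambda(\phi)=\{1\}$, and $\V(\phi)$ has a direct summand of type $\mathrm I$ with diffuse center.
\item[(3)] $\V(\phi)$ has a direct summand which is a full factor with $\mathrm{Sd}=\Lambda(\phi)$. Its type is $\mathrm{II}_1$ if $\Lambda(\phi)=\{1\}$, $\mathrm{III}_\lambda$ if $\Lambda(\phi)=\lambda^{\Z}$ with $0<\lambda<1$, and $\mathrm{III}_1$ otherwise.
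\end{itemize}
Moreover, $\V(\phi)$ is finite if and only if $\Lambda(\phi)=\{1\}$.
\end{thm}

Here $\mathrm{Sd}$ is Connes' invariant \cite{C2}. For a nontrivial countable group $\Lambda$ of positive reals, let $T_\Lambda$ be Shlyakhtenko's almost periodic free Araki--Woods factor with $\mathrm{Sd}(T_\Lambda)=\Lambda$ \cite{Sh}.

\begin{thm}\label{realize}
For every nontrivial subgroup $\Lambda$ of $\Q_+$ there is an interpolating Blaschke product $B$ with $\mathcal W^*(B)\cong\V(B)\cong T_\Lambda$.
\end{thm}

This gives a continuum of pairwise nonisomorphic factors. In each of them all nonzero projections are equivalent, which has the following meaning for reducing subspaces.

\begin{cor}
There is an interpolating Blaschke product $B$ such that $M_B$ has no minimal reducing subspace, and its restriction to every nonzero reducing subspace is unitarily equivalent to $M_B$.
\end{cor}

\begin{rem}
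(1) The proof of Theorem \ref{structure} realizes $\V(\phi)$ as a Hecke von Neumann algebra of a totally disconnected monodromy group. For finite Blaschke products this is the description in \cite{DSZ}, in the form given in \cite{LI}. Our main tool is a cocycle on this group with compactly supported values (Theorem \ref{cocycle}). It forces the noncompact, compactly generated open subgroups to split over compact ones.

(2) Factoriality and type for special classes of groups acting on trees were studied in \cite{Mo,Ra}. From Houdayer and Raum \cite{HR} we take the idea of finding a free product in a corner of the group von Neumann algebra.

(3) We do not classify the factors up to isomorphism. In particular, we leave open whether every type III factor $\V(\phi)$ is one of the $T_\Lambda$.
\end{rem}

Section 2 collects the results that we quote. Section 3 constructs the monodromy group, and Section 4 the cocycle. Theorem \ref{structure} is proved in Section 5, and Theorems \ref{main} and \ref{realize} in Section 6. Section 7 contains two examples, the second of which proves a conjecture from \cite{GHLZ} on thin Blaschke products.

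\section{Preliminaries}

Let $G$ be a second countable, totally disconnected, locally compact group, with left Haar measure $dg$ and modular function $\Delta$. The subgroup $G_0=\ker\Delta$ is open and contains all compact subgroups. The left translations $u_g$ on $L^2(G)$ generate the von Neumann algebra $L(G)$.

Let $\A(G)$ be the convolution algebra of locally constant functions with compact support. We regard $a\in\A(G)$ also as the measure $a(g)\,dg$ and as the operator $\int a(g)u_g\,dg$. The total mass $\epsilon(a)=\int a\,dg$ is a $*$-homomorphism $\A(G)\to\C$. For a compact subgroup $V$, let $p_V$ be its Haar probability measure. If $V$ is open, $p_V$ is a projection in $\A(G)$. In that case the commutant of $G$ on $\ell^2(G/V)$ is isomorphic to $p_VL(G)p_V$, and it is weakly spanned by the indicator matrices of the $G$-orbits in $G/V\times G/V$.

The Plancherel weight $\tau$, given by $\tau(a)=a(1)$, has GNS space $L^2(G)$. Its modular operator is multiplication by $\Delta$, and its centralizer is $L(G_0)$, on which it is a trace. If $q\in L(G_0)$ is a projection of finite trace, every $x\in qL(G)q$ is thus a function in $L^2(G)$. This defines $\|x\|_2$ and the support of $x$. For an open subgroup $H$, restriction of functions to $H$ gives a normal conditional expectation $\E_H$ onto $L(H)$.

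We say that a group \emph{splits} if it is either an amalgam $H_1*_UH_2$ with $H_1\neq U\neq H_2$, or an HNN extension $\langle A,t\mid tUt^{-1}=U'\rangle$ with $U,U'\subseteq A$, where $U$ is compact and open.

\begin{thm}[\cite{Ab,KM}]\label{abels}
Let $L$ be generated by a compact open subgroup $K$ and elements $s_1,\dots,s_k$. If the connected, locally finite graph on $L/K$ with edges $\{gK,gs_iK\}$, $g\in L$, has more than one end, then $L$ splits.
\end{thm}

\begin{thm}[\cite{Dy,U}]\label{ueda}
The tracial free product of two von Neumann algebras different from $\C$ is the direct sum of a finite dimensional algebra, possibly zero, and a diffuse algebra. The diffuse summand is a factor, unless both algebras have dimension two. In that case it is $M_2(\C)\otimes L^\infty[0,1]$, and the two generating projections have rank one almost everywhere in it.
\end{thm}

Let $M$ be a von Neumann algebra with separable predual and a faithful normal state $\omega$. A bounded sequence $(x_n)$ in $M$ is \emph{central} if $\|x_ny-yx_n\|_2\to0$ for all $y\in M$. It is \emph{trivial} if $\|x_n-\omega(x_n)\|_2\to0$.

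\begin{thm}[\cite{C1,C2,C3}]\label{connes}
Let $M$ be a factor.
\begin{itemize}
\item[(1)] If every central sequence with $\|(\Delta_\omega^{1/2}-1)x_n\|_2\to0$ is trivial, then $M$ is full. The converse holds when $\omega$ is a trace. A nonzero corner of $M$ is full if and only if $M$ is. A full factor not of type $\mathrm I$ is not injective.
\item[(2)] If $M$ is of type $\mathrm{II}_1$ and not injective, then every bounded, asymptotically $M$-central sequence of vectors in a multiple of the bimodule $L^2(M)\otimes L^2(M)$ tends to zero.
\item[(3)] If $M$ is full, $\Delta_\omega$ is diagonalizable and the centralizer of $\omega$ is a factor, then $\mathrm S(M)$ and $\mathrm{Sd}(M)$ are the spectrum and the point spectrum of $\Delta_\omega$.
\end{itemize}
\end{thm}

\section{Proper components and the monodromy group}

Proper components are algebraic, so they are distinguished varieties in the sense of \cite{AM}. We recall the argument.

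\begin{lem}\label{algebraic}
Let $C$ be a proper component and $m=d_1(C)$. Then $C$ is the zero set of
$$P_C(z,w)=w^m+a_1(z)w^{m-1}+\cdots+a_m(z),$$
where the $a_k$ are rational and $a_m$ is a Blaschke product of order $d_2(C)$. In particular, $P_C(z,\cdot)$ has $m$ distinct roots for all but finitely many $z$.
\end{lem}

\begin{proof}
Up to sign, the $a_k$ are the elementary symmetric functions of the points over $z$, so they are bounded and holomorphic. Since the second projection is proper, all roots tend to the circle as $|z|\to1$. Hence $a_m=P_C(\cdot,0)$ is a finite Blaschke product, of order $d_2(C)$, and $a_k=a_m\overline{a_{m-k}}$ almost everywhere on the circle. Thus $a_k\in H^2\ominus za_mH^2$, a space of rational functions. So the discriminant is rational too.
\end{proof}

Let $R$ be the union of the proper components. It is closed, symmetric and contains the diagonal. The composition of two proper components is an analytic subset of $\mathcal S_\phi$ of pure dimension one with proper projections, hence a finite union of proper components. So $R$ is an equivalence relation. Let $\pi:\D\to X=\D/R$ be the quotient map.

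\begin{lem}\label{quotient}
$X$ is a noncompact Riemann surface and $\pi$ is holomorphic. Each point of $X$ lies in a disk $W$ such that $\pi$ maps every component of $\pi^{-1}(W)$ properly onto $W$.
\end{lem}

\begin{proof}
The relation $R$ is closed and saturations of open sets are open, so $X$ is Hausdorff. Each point of $\D$ has a coordinate disk $O=\{|t|<r\}$ on which $\phi=\mathrm{const}+t^k$. Then $R\cap O^2$ is a union of lines $t'=\xi t$, where $\xi$ runs over a group of roots of unity, say of order $d$. We take $t^d$ as a coordinate on $W=\pi(O)$. These charts are compatible, since $\phi$ descends to a function on $X$ that is holomorphic and nonconstant in each of them. The existence of this function also shows that $X$ is not compact.

For a proper component $C$, the set $C(O)=\{w:(z,w)\in C\text{ for some }z\in O\}$ is open, and $\pi:C(O)\to W$ is proper. So $C(O)$ is also closed in $\pi^{-1}(W)$. These sets cover $\pi^{-1}(W)$, and the last assertion follows.
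\end{proof}

We call such disks $W$ \emph{small}. Let $Z$ be the zero set of $\phi'$, and let $E$ be the countable set $\pi(\phi^{-1}(\phi(Z)))$. It may be dense, but the complement of a countable set in a connected surface is path connected. By Lemma \ref{quotient}, a path in $X\setminus E$ has a unique lift from each starting point.

Fix $x_0\in X\setminus E$, put $F=\pi^{-1}(x_0)$, and fix $z_0\in F$. Loops in $X\setminus E$ at $x_0$ form a transitive group of permutations of $F$. Its orbits in $F\times F$ are the sets $C\cap F^2$ with $C$ proper. Let $G$ be its closure in the group of all permutations of $F$, with the topology of pointwise convergence. We call $G$ the \emph{monodromy group}.

The stabilizer $K$ of $z_0$ in $G$ has finite orbits, so it is compact and open. If $(z_0,gz_0)\in C$, then $d_1(C)=|KgK/K|$ and $d_2(C)=|Kg^{-1}K/K|$. Therefore
\begin{equation}\label{modular}
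\Lambda(\phi)=\Delta(G).
\end{equation}

For a proper component $C$, put $\mathcal E_Cf=\sum_\rho (f\circ\rho)\,\rho'$, where $\rho$ runs over the local branches of $C$. These are the operators used in \cite{DSZ,GH3,HZ}.

\begin{prop}\label{hecke}
The commutant $G'$ of $G$ on $\ell^2(F)$ is isomorphic to $\V(\phi)$, by a map which sends the indicator matrix of $C\cap F^2$ to $\mathcal E_C$. Hence $\V(\phi)\cong p_KL(G)p_K$.
\end{prop}

\begin{proof}
Give $\D'=\D\setminus Z$ the local coordinate $\zeta=\phi(z)$ and the flat metric $|d\zeta|$. Put
$$\mathcal H=L^2(\D',|\phi'|^2dA)=\int^\oplus\ell^2(\phi^{-1}(\zeta))\,dA(\zeta).$$
The map $f\mapsto f/\phi'$ identifies $L_a^2(\D)$ with the space $\mathcal B$ of holomorphic functions in $\mathcal H$. The connected components of $\mathcal S'=\mathcal S_\phi\cap(\D')^2$ are the sets $C'=C\cap\mathcal S'$, where $C$ runs over all irreducible components.

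\emph{Step 1: kernels.} The linear span $\mathcal D$ of the spaces $\bar\phi^k\mathcal B$, $k\geq0$, is dense in $\mathcal H$. Indeed, its closure is invariant under all bounded Borel functions of $\phi$. So if $u\perp\mathcal D$, then for almost every $\zeta$ and all polynomials $f$,
$$\sum_{\phi(z)=\zeta}f(z)\overline{u(z)}/\phi'(z)=0,$$
with absolute convergence. By bounded pointwise approximation this holds for $f\in H^\infty$. Taking $f(z)=(\phi(z)-\zeta)/(z-w)$ with $\phi(w)=\zeta$ gives $u(w)=0$.

Let $S\in\V(\phi)$ be unitary. Then $\hat S(\bar\phi^kf)=\bar\phi^kSf$ defines a unitary on $\mathcal H$ which commutes with multiplication by $\phi$. It is therefore decomposable:
$$\hat Su(z)=\sum_{\phi(w)=\phi(z)}c(z,w)u(w),$$
where $c$ is measurable on $\mathcal S'$ and is a unitary matrix on almost every fiber.

\emph{Step 2: $c$ is locally constant.} Let $D=\partial/\partial\bar\zeta$, with its maximal domain in $\mathcal H$. Then $\ker D=\mathcal B$, and $D^*$ is the closure of $-\partial/\partial\zeta$ on $C_c^\infty(\D')$. For a test function $\eta$ we have $\|D\eta\|=\|D^*\eta\|$, so the domain of $D^*$ is the Sobolev space $H_0^1(\D')$ of the flat metric. Also
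$$\|\eta\|^2=-\int\zeta\,\frac{\partial|\eta|^2}{\partial\zeta}\,|\phi'|^2dA\leq2\|\phi\|_\infty\|\eta\|\,\|D^*\eta\|.$$
Hence $D$ has closed range and is bounded below on $\mathcal B^\perp$.

Let $u$ be in the domain of $D$. Since $D\mathcal D=\mathcal D$ is dense, there are $u_n\in\mathcal D$ with $Du_n\to Du$. After adding elements of $\mathcal B$, we may assume $u_n-u\perp\mathcal B$, and then $u_n\to u$. So $\mathcal D$ is a core for $D$.

Now $\hat S$ maps $\mathcal D$ onto itself and commutes with $D$ there. It follows that $\hat S$ commutes with $D$ and with $D^*$. Near any point of $\mathcal S'$, and in the coordinate $\zeta$, this says that $\bar\partial(c\eta)=c\,\bar\partial\eta$ and $\partial(c\eta)=c\,\partial\eta$ for all test functions $\eta$. Thus $c$ equals a constant $c_C$ almost everywhere on each $C'$.

\emph{Step 3: if $c_C\neq0$, then $C$ is proper.} By unitarity, both projections of $C'$ have valence at most $|c_C|^{-2}$. So the operator $T_C$ whose kernel is the indicator function of $C'$ is bounded on $\mathcal H$.

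Let $\eta\in C_c^\infty(O)$, where $O\subseteq\D'$ is a disk on which $\phi$ is injective. Then $\overline{c_C}\,T_C^*\eta$ agrees with $\hat S^*\eta$ on some of the components of $\D'\cap\phi^{-1}(\phi(O))$, and it vanishes elsewhere. It is smooth, lies in $H^1$, and is dominated in modulus by $\hat S^*\eta\in H_0^1$. Hence it lies in $H_0^1$, and $D^*T_C^*\eta=T_C^*D^*\eta$. This gives $\langle T_Cf,D^*\eta\rangle=0$ for $f\in\mathcal B$. So $T_C\mathcal B\subseteq\mathcal B$.

Apply this to $w^k/\phi'(w)$. We get holomorphic functions $h_k$ on $\D$ with
$$h_k(z)=\sum_{(z,w)\in C'}w^k\,\phi'(z)/\phi'(w)\qquad\text{for almost every }z.$$
Let $m$ be the essential maximum of the number of terms. By the Vandermonde identity, for almost every $z$ the determinant $\det(h_{i+j}(z))_{0\leq i,j<m}$ is nonzero exactly when there are $m$ terms. It is holomorphic, so there are $m$ terms almost everywhere.

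Let $P(z,w)=w^m+a_1(z)w^{m-1}+\cdots+a_m(z)$ have these $m$ points as roots. The equations $h_{k+m}+\sum_la_lh_{k+m-l}=0$, $0\leq k<m$, show that the $a_l$ agree almost everywhere with meromorphic functions. These are bounded, hence holomorphic on $\D$. By continuity, the roots of $P(z,\cdot)$ lie in $\overline\D$ for all $z\in\D$. None lies on the circle, for otherwise Hurwitz's theorem would give a zero of $P(\cdot,w)$ for some $|w|>1$. The zero set of $P$ is the closure of $C'$, which is $C$. So the first projection of $C$ is proper. The same argument for $S^*$ treats the second projection.

\emph{Step 4: the isomorphism.} If $C$ is proper, then $T_C$ is bounded. It preserves $\mathcal B$, because $T_Cf$ is square integrable and holomorphic off a discrete set for $f\in\mathcal B$. The same holds for $T_C^*$. The restriction of $T_C$ to $\mathcal B$ is $\mathcal E_C$.

A matrix $T\in G'$ is constant on each $C\cap F^2$. Extend it to a locally constant kernel on $\mathcal S'$ that vanishes on the components which are not proper. Almost every fiber of $\phi$ is a union of fibers of $\pi$, and by path lifting the kernel acts there as a direct sum of copies of $T$. We obtain a faithful normal representation of $G'$ on $\mathcal H$. Its range is generated by the $T_C$ with $C$ proper, so $\mathcal B$ reduces it. Restriction to $\mathcal B$ maps it into $\V(\phi)$. This map is injective because $\mathcal D$ is dense, and it is onto by Steps 1--3.
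\end{proof}

\begin{lem}\label{compact}
Let $H\supseteq K$ be a compact subgroup of $G$. The proper components through the points $(z_0,hz_0)$, $h\in H$, make up $\mathcal S_{B_H}$ for a Blaschke product $B_H$ of order $[H:K]$. The algebra $p_KL(H)p_K$ is abelian.
\end{lem}

\begin{proof}
On each fiber over $X\setminus E$, these finitely many components $C$ induce an equivalence relation with classes of size $[H:K]$. By Lemma \ref{algebraic}, $B_H=\prod_CP_C(\cdot,0)$ is a Blaschke product of order $\sum d_2(C)=\sum d_1(C)=[H:K]$. Up to sign, $B_H(z)$ is the product of the points in the class of $z$. So the classes are fibers of $B_H$, which proves the first assertion. The operators $\mathcal E_C$ span a copy of $p_KL(H)p_K$. They lie in $\V(B_H)$, which is abelian by \cite{DPW}.
\end{proof}

\section{A cocycle on the monodromy group}

We let $G$ act on $\A(G)$ by left translation.

\begin{thm}\label{cocycle}
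There are an algebraic direct sum $\mathcal C_1$ of copies of $\A(G)$ and a map $b:G\to\mathcal C_1$ with the following properties.
\begin{itemize}
\item[(1)] $b(gh)=b(g)+gb(h)$ for $g,h\in G$, and $b$ vanishes on $K$.
\item[(2)] If $J$ is a subgroup and there is $m\in\mathcal C_1$ with $b(j)=jm-m$ for all $j\in J$, then $J$ is relatively compact.
\end{itemize}
\end{thm}

\begin{proof}
Choose a locally finite triangulation of $X$ in which every closed triangle lies in a small disk. Since $E$ is countable, we may assume that the vertices and edges miss $E$.

The $1$-skeleton is infinite. Choose a rooted spanning tree in it, and give each vertex a successor as follows. If the vertex has infinitely many descendants, take a child with the same property. Otherwise take its parent. Following successors from any vertex gives an infinite simple ray, and only finitely many vertices have their rays passing through a given vertex. We call the edges of these rays \emph{forest edges}, and all other edges of the triangulation \emph{free}.

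\emph{Step 1: surfaces of finite type.} Let $\mathbf z=(z_0,z_1,\dots,z_n)\in F^{n+1}$, and let $V$ be its stabilizer. Such subgroups form a neighborhood base at the identity. Let $Y$ be the normalization of the irreducible component through $\mathbf z$ of the curve
$$\{(w_0,\dots,w_n)\in\D^{n+1}:\pi(w_0)=\cdots=\pi(w_n)\}.$$
On $Y$, each pair $(w_0,w_i)$ stays in one proper component. By Lemma \ref{algebraic}, $w_0:Y\to\D$ is a finite branched covering with finitely many branch points. So $H_1(Y;\C)$ has finite dimension.

Lift the vertices and edges to $Y$. Call the components of the preimages of the triangles \emph{tiles}; they are compact. Let $\Sigma_V$ be the graph whose vertices are the tiles, and in which each lifted free edge joins the two tiles that it borders.

The graph $\Sigma_V$ is connected. Since $Y$ is connected, it suffices to join the two sides of a lifted forest edge $e$. The vertices whose lifted rays pass through $e$ span a finite tree. A curve going closely around this tree crosses $e$ once, and otherwise crosses only free edges.

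The space of $1$-cycles of $\Sigma_V$ has finite dimension. To see this, choose a base point in each tile and realize the edges of $\Sigma_V$ by paths between base points. A cycle $\sigma$ then gives a class in $H_1(Y;\C)$. A lifted free edge $e$, together with the rays from its two endpoints, is a locally finite cycle in $Y$. Its intersection number with $\sigma$ is, up to sign, the coefficient of $e$ in $\sigma$. So the cycles of $\Sigma_V$ inject into $H_1(Y;\C)$.

\emph{Step 2: one complex for all $V$.} The fiber of $Y$ over $x_0$ is the orbit of $\mathbf z$. Identify it with $V\backslash G$ by $g^{-1}\mathbf z\leftrightarrow Vg$, so that loops act by right multiplication. Join $x_0$ to each triangle $f$ by a path in $X\setminus E$. The loops in $f\setminus E$ then give a subgroup of $G$ which has finite orbits, by Lemma \ref{quotient}. Its closure $G_f$ is compact, and the tiles over $f$ are indexed by $V\backslash G/G_f$.

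Let $e$ be a free edge between triangles $f$ and $f'$, taken in a fixed order. Choose a loop that runs out to $f$, crosses $e$ and returns from $f'$. It gives an element $g_e\in G$ such that the lifts of $e$ are indexed by $V\backslash G$, with $Vg$ joining $VgG_f$ to $Vgg_eG_{f'}$. Neither $G_f$ nor $g_e$ depends on $V$. Put
$$\mathcal C_1=\bigoplus_{e\text{ free}}\A(G),\qquad \mathcal C_0=\bigoplus_f\A(G)*p_{G_f}.$$
For a measure $a$ in the summand $e$, let $\partial a=a*\delta_{g_e}*p_{G_{f'}}-a*p_{G_f}$, the two terms lying in the summands $f'$ and $f$. The map $\partial:\mathcal C_1\to\mathcal C_0$ commutes with $G$. If we record the mass of each coset and double coset, its restriction $\mathcal C_1^V\to\mathcal C_0^V$ to the $V$-fixed vectors becomes the boundary map of $\Sigma_V$.

\emph{Step 3: the cocycle.} Give $\mathcal C_1$ the invariant inner product coming from $L^2(G)$. Let $y\in\mathcal C_0$ have total mass zero, and choose $V$ fixing $y$. By Step 1 there is a unique $s(y)\in\mathcal C_1^V$ which satisfies $\partial s(y)=y$ and is orthogonal to the finite dimensional space $(\ker\partial)^V$. Being fixed by $V$, it is orthogonal to all of $\ker\partial$. So $s(y)$ does not depend on $V$, and $s$ is linear and commutes with $G$.

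Fix a triangle $f$. Let $\xi=p_K*p_{G_f}\in\mathcal C_0$, and put $b(g)=s(g\xi-\xi)$. Then (1) is clear. In the situation of (2), $J$ fixes $\xi-\partial m$. This vector has total mass one, so one of its coordinates has nonempty compact support invariant under $J$. Hence $J$ is relatively compact.
\end{proof}

Let $\mathscr F$ be the family of subgroups of $G$ generated by $K$ and finitely many further elements. Let $\mathscr F_0$ consist of those contained in $G_0$.

\begin{cor}\label{split}
Every noncompact $L\in\mathscr F$ splits.
\end{cor}

\begin{proof}
As an $L$-module, $\mathcal C_1$ is a direct sum of copies of $\A(L)$, and $b(L)$ lies in finitely many of them. By Theorem \ref{cocycle}(2), some coordinate $\beta:L\to\A(L)$ of $b$ is not a coboundary. Put $h(g)=\beta(g)(1)$. Then
$$h(gl)-h(g)=\beta(l)(g^{-1}),\qquad g,l\in L.$$
So $h$ is a function on $L/K$ which changes across only finitely many edges of the graph in Theorem \ref{abels}. If this infinite graph had one end, $h$ would equal a constant $\kappa$ off a finite set. Then $m(g)=h(g^{-1})-\kappa$ would lie in $\A(L)$ and satisfy $\beta(l)=lm-m$, a contradiction.
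\end{proof}

\begin{cor}\label{local}
For $J\in\mathscr F_0$ there is a compact set $\Xi\supseteq K$ such that $J\cap gJg^{-1}$ is compact whenever $g\notin J\Xi J$. Moreover, let $Q\subseteq L(J)$ be a von Neumann subalgebra whose unit $q$ has finite trace.
\begin{itemize}
\item[(1)] If $Q$ is diffuse, every $x\in qL(G)q$ commuting with $Q$ is supported in $J\Xi J$.
\item[(2)] If $Q$ is a full $\mathrm{II}_1$ factor and a bounded sequence $x_n\in qL(G)q$ commutes asymptotically with $Q$, then the restriction of $x_n$ to $G\setminus J\Xi J$ tends to zero in $L^2$.
\end{itemize}
\end{cor}

\begin{proof}
There is a compact set $\Xi_0\supseteq K$ such that $b(j)$ is supported in $J\Xi_0$ for all $j\in J$. Put $\Xi=\Xi_0\Xi_0^{-1}$. If $g\notin J\Xi J$, then $gJ\Xi_0$ misses $J\Xi_0$. For $j=gj'g^{-1}$ with $j,j'\in J$ we have
$$b(j)+jb(g)=b(g)+gb(j').$$
Multiply by the indicator function $\mathbf 1$ of the open and closed set $J\Xi_0$. This gives $b(j)=jm-m$ with $m=-\mathbf 1\,b(g)$. So $J\cap gJg^{-1}$ is compact.

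For such $g$, the group $J\times J$ acts transitively on $JgJ$, with compact stabilizers, and it preserves Haar measure. Hence $L^2(JgJ)$ embeds in the $L(J)$-bimodule $L^2(J)\otimes L^2(J)$. Thus $qL^2(G\setminus J\Xi J)q$ embeds in a multiple of $L^2(Q)\otimes L^2(Q)$. Assertion (1) follows because no nonzero Hilbert--Schmidt operator commutes with a diffuse algebra. Assertion (2) follows from Theorem \ref{connes}(2).
\end{proof}

\section{Proof of Theorem \ref{structure}}

We will find a central projection in $L(H)$ for each noncompact $H\in\mathscr F_0$. To compare these projections with each other and with $p_K$, we use the character $\epsilon$. Call a projection $r\in L(G)$ \emph{principal} if $ra=a$ for some $a\in\A(G)$ with $\epsilon(a)\neq0$. The projection $p_V$ is principal for every compact open $V$. If $r$ is principal, so are $u_gru_g^*$ and all projections above $r$.

\begin{lem}\label{principal}
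Two principal projections are never orthogonal. If both lie in $L(H)$, where $H$ is an open subgroup, and one is central there, then their product is principal.
\end{lem}

\begin{proof}
Let $ra=a$ and $r'a'=a'$ with $\epsilon(a)\epsilon(a')\neq0$. Then $a^*rr'a'=a^*a'$ has nonzero total mass, so $rr'\neq0$. If $r,r'\in L(H)$, we can decompose $a$ and $a'$ along the cosets $Hg$, and so assume $a,a'\in\A(H)$. If $r'$ is central in $L(H)$, then $rr'aa'=aa'$.
\end{proof}

The fullness argument in the next lemma is a variant of Popa's asymptotic orthogonality \cite{Po}.

\begin{lem}\label{amalgam}
Let $H=H_1*_UH_2$ be an open subgroup of $G_0$, with $U$ compact and open and $H_1\neq U\neq H_2$. Then $L(H)$ has a principal central projection $z$ such that $zL(H)$ is either a full factor of type $\mathrm{II}$, or of type $\mathrm I$ with diffuse center. The second case occurs only if $H_1$ and $H_2$ are compact.
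\end{lem}

\begin{proof}
Put $M=L(H)$, $M_i=L(H_i)$ and $p=p_U$, and normalize $\tau(p)=1$. A \emph{reduced word} is a product of letters taken alternately from $M_1\cap\ker\E_U$ and $M_2\cap\ker\E_U$. By normal forms in $H$, $\E_U$ vanishes on reduced words, and together with $L(U)$ they span a dense subalgebra. Since $\E_U(pxp)=\tau(pxp)p$, the algebras $pM_1p$ and $pM_2p$ are free.

Choose projections $e_i\in pM_ip$ different from $0$ and $p$. Let $N$ be the von Neumann algebra with unit $p$ that they generate. Let $q$ be the unit of its diffuse summand, and let $z$ be the central support of $q$ in $M$.

\emph{Step 1: $z$ is principal.} Let $\tilde N$ be generated by $pM_1p$ and $pM_2p$, and let $\tilde q\geq q$ be the unit of its diffuse summand. By Theorem \ref{ueda}, either $\tilde N=N$ or $\tilde q\tilde N$ is a factor. In both cases $\tilde q\leq z$.

Suppose that $\tilde q$ is not principal. Then, on $\tilde N\cap\A(G)$, the functional $\epsilon$ factors through the finite dimensional algebra $(p-\tilde q)\tilde N$. So it is bounded for $\|\cdot\|_2$ there. Take $h_i\in H_i\setminus U$. The elements $(pu_{h_1}pu_{h_2}p)^n$, $n\geq1$, have disjoint supports, total mass one and $L^2$-norm at most one. Their averages contradict the boundedness.

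\emph{Step 2: the $N$-bimodule $L^2(pMp)$.} Put $a_i=e_i-\tau(e_i)p$. Call $x\in M_i$ \emph{special} if $\E_U(x)=0$ and $\tau(e_ix)=0$. The special elements form a complement of $\C a_i$ in $M_i\cap\ker\E_U$. They form a bimodule over $L(U)+\C e_i$, since $\E_U(e_ix)=\E_U(xe_i)=\tau(e_ix)p$. From now on, every letter of a reduced word is either special or one of $a_1,a_2$, and words are compressed by $p$.

Let $\mathcal X_{ij}$ be spanned by the reduced words that begin with a special letter of $M_i$ and end with a special letter of $M_j$. Let $W_i$ consist of $p$ and the alternating words in $a_1,a_2$ that do not end in $a_i$. A reduced word either lies in $N$ or lies in a space $w\mathcal X_{ij}w'^*$ with $w\in W_i$ and $w'\in W_j$.

Inner products of reduced words are computed by applying $\E_U$ to one pair of letters at a time, starting from either end. The result is zero as soon as a letter $a_i$ meets a special letter. Hence $N$ and the spaces $w\mathcal X_{ij}w'^*$ are mutually orthogonal, and $\|wxw'^*\|_2=\|w\|_2\|x\|_2\|w'\|_2$ for $x\in\mathcal X_{ij}$.

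For $r\in\{e_i,p-e_i\}$, the vectors $wr$ with $w\in W_i$ are an orthogonal basis of $L^2(N)r$, and $\|wr\|_2^2=\tau(r)\|w\|_2^2$. Therefore, as $N$-bimodules,
\begin{equation}\label{bimodule}
L^2(pMp)\cong L^2(N)\oplus\bigoplus_{i,j,r,s}L^2(N)r\otimes\overline{r\mathcal X_{ij}s}\otimes sL^2(N).
\end{equation}
Here $r\in\{e_i,p-e_i\}$ and $s\in\{e_j,p-e_j\}$, the bar denotes closure, and $nr\otimes x\otimes sn'$ corresponds to $(\tau(r)\tau(s))^{1/2}nxn'$.

If all $\mathcal X_{ij}$ vanish, then $qMq=qN$, so $zM$ is of type I with diffuse center. Also $\dim pM_ip=2$, so the $H_i$ are compact. Otherwise fix a nonzero $x\in r\mathcal X_{ij}s$. By (\ref{bimodule}), $y=qxq$ is nonzero. It remains to show that $qMq$ is then a full $\mathrm{II}_1$ factor.

\emph{Step 3: factoriality.} Let $c$ be central in $qMq$. Since $qN$ is diffuse, (\ref{bimodule}) shows that $c$ lies in the center of $qN$. The identity $cy=yc$ reads $cr\otimes x\otimes sq=qr\otimes x\otimes sc$. So $cr\in\C qr$. As $qr$ has central support $q$ in $N$, we get $c\in\C q$.

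\emph{Step 4: fullness.} Let $(\xi_n)$ be a central sequence in $qMq$ with $\tau(\xi_n)=0$. By Step 3, $\xi_n\to0$ weakly, and
\begin{equation}\label{product}
\|y\xi_n\|_2^2=\tau(q)^{-1}\|y\|_2^2\|\xi_n\|_2^2+o(1).
\end{equation}
Let $\Pi$ be the projection onto the closed span of the words that begin with a special letter. By (\ref{bimodule}), $\Pi$ commutes with right multiplication by $N$, and $\|\Pi v\Pi\|\leq\max_r|\tau(vr)|/\tau(r)$ for $v\in N$.

Since $qN$ is diffuse, for each $l$ it contains unitaries $v_1,\dots,v_l$ with $\|\Pi v_kv_{k'}^*\Pi\|\leq1/l$ for $k\neq k'$. Then $\sum_k\|\Pi(v_k\xi_n)\|_2^2\leq2\|\xi_n\|_2^2$. On the other hand,
$$\|\Pi(v_k\xi_n)\|_2=\|\Pi(\xi_nv_k)\|_2+o(1)=\|\Pi\xi_n\|_2+o(1).$$
As $l$ is arbitrary, $\Pi\xi_n\to0$. The same holds for $\xi_n^*$.

Thus $\xi_n=\eta_n+o(1)$ in $L^2$, where $\eta_n$ is a combination of reduced words of length at least two whose first and last letters are not special. Within $M_i$, the product of $a_i$ and a special letter is special. So $x\eta_n$ lies in the range of $\Pi$, and $\eta_nx$ lies in its kernel. Hence
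$$\|y\xi_n\|_2^2=\langle y\xi_n,\xi_ny\rangle+o(1)=\langle x\xi_n,\xi_nx\rangle+o(1)=o(1).$$
By (\ref{product}), $\|\xi_n\|_2\to0$.
\end{proof}

\begin{prop}\label{summand}
For every noncompact $H\in\mathscr F_0$, the algebra $L(H)$ has a principal central projection $z_H$ such that $z_HL(H)$ is either a full factor of type $\mathrm{II}$, or of type $\mathrm I$ with diffuse center.
\end{prop}

\begin{proof}
By Corollary \ref{split} and Lemma \ref{amalgam}, we may assume $H=\langle A,t\mid tUt^{-1}=U'\rangle$. The groups $U$ and $U'$ have the same Haar measure. If one of them is $A$, then $H=U\rtimes\Z$, and we take $z_H=p_U$.

Otherwise let $\chi:H\to\Z$ be the homomorphism with $\chi(A)=0$ and $\chi(t)=1$. Its kernel is $H^+=H_1*_{U'}H_2$, where $H_1$ and $H_2$ are generated by the groups $t^jAt^{-j}$ with $j\leq0$ and $j\geq1$, respectively. Each $H_i$ contains a nontrivial amalgam, and hence an element $h_i$ generating an infinite discrete group. By Lemma \ref{amalgam}, $zL(H^+)$ is a full type II factor for some principal central projection $z$. The projection $u_tzu_t^*$ is also principal and minimal central in $L(H^+)$, so it equals $z$. Thus $z$ is central in $L(H)$.

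Apply Lemma \ref{amalgam} to $\langle U',h_1\rangle*_{U'}\langle U',h_2\rangle$ and cut down by $p_{U'}$. This gives a full $\mathrm{II}_1$ factor $Q$, with principal unit $q$ of finite trace, contained in $L(J)$ for some $J\in\mathscr F_0$ with $J\subseteq H^+$. Then $r=zq\neq0$. It suffices to show that every central sequence $(x_n)$ in $rL(H)r$ is trivial.

By Corollary \ref{local}(2), $(x_n)$ is asymptotically supported in $H\cap J\Xi J$. On this set $|\chi|\leq k_0$, with $k_0$ independent of the sequence. Let $x_n^{(k)}$ be the restriction of $x_n$ to $\chi^{-1}(k)$. It is a Fourier coefficient for the circle action $u_h\mapsto e^{i\theta\chi(h)}u_h$, so $(x_n^{(k)})_n$ is again a central sequence.

Let $c_k$ be the class of this sequence in a tracial ultrapower. Since $rL(H^+)r$ is a full factor, $c_k^*c_k$ is a scalar. If $c_k\neq0$, then $c_k$ is a multiple of a unitary. Its powers are then nonzero central sequences supported in $\chi^{-1}(lk)$, $l\geq1$, which forces $k=0$. Finally, $c_0$ is a scalar. So $(x_n)$ is trivial, and we take $z_H=z$.
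\end{proof}

\noindent\textbf{Proof of Theorem \ref{structure}.}
Put $p=p_K$. By Proposition \ref{hecke} and (\ref{modular}), $\V(\phi)\cong pL(G)p$ and $\Lambda(\phi)=\Delta(G)$. For $H\in\mathscr F_0$, with $\Xi$ as in Corollary \ref{local}, let $H'\in\mathscr F_0$ be the group generated by $H$ and $\Xi\cap G_0$. It contains $G_0\cap H\Xi H$. We distinguish three cases.

\emph{Case 1: all groups in $\mathscr F_0$ are compact.} By Lemma \ref{compact}, $pL(G_0)p$ is abelian. This gives (1) if $G=G_0$.

Suppose $G\neq G_0$, and let $L\in\mathscr F\setminus\mathscr F_0$. It splits, by Corollary \ref{split}. It cannot contain a nontrivial amalgam $H_1*_UH_2$ over a compact open subgroup. Indeed, for $h_i\in H_i\setminus U$, the commutator $[h_1,h_2]\in G_0$ would generate an infinite discrete group. As in the preceding proof, it follows that $L$ is an HNN extension with $U=A$ or $U'=A$. So $A$ is compact and $\Delta(L)$ is cyclic. Thus $\Lambda(\phi)$ is a locally cyclic subgroup of the free abelian group $\Q_+$, and $\Lambda(\phi)=\lambda^\Z$ with $0<\lambda<1$.

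The compact group $K$ fixes a vertex of the Bass--Serre tree of $L$, so we may assume $K\subseteq A$. Since $A$ is properly contained in one of its conjugates, $p_A\leq p$ is an infinite projection. So $pL(G)p$ is not finite.

Choose $g$ so that $\theta=\operatorname{Ad}u_g$ satisfies $\tau\circ\theta=\lambda\tau$. Let $c_n$ be the central support of $\theta^n(p)$ in $L(G_0)$. Since $p$ is abelian in $L(G_0)$, we have $pc_n\precsim\theta^n(p)$ there. Hence $\tau(pc_n)\leq\lambda^n\tau(p)$, and $p$ is orthogonal to $\limsup_{n\to+\infty}c_n$. The projections $d_n=c_n\prod_{k>n}(1-c_k)$ are mutually orthogonal, $\theta(d_n)=d_{n+1}$, and $p=\sum_{n\geq0}pd_n$. As $G$ is generated by $G_0$ and $g$, we get $d_nL(G)d_n=d_nL(G_0)$. So each $pd_n$ is abelian in $L(G)$, and (1) holds.

\emph{Case 2: $z_HL(H)$ is a full factor for some noncompact $H\in\mathscr F_0$.} Put $q=z_Hp$, $Q=qL(H)q$ and $r=z_{H'}q$. By Lemma \ref{principal}, $r$ is principal. The finite algebra $rL(H')r$ contains the $\mathrm{II}_1$ factor $z_{H'}Q$, so it is not of type I. By Proposition \ref{summand}, it is a full $\mathrm{II}_1$ factor.

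Let $(x_n)$ be a bounded sequence in $rL(G)r$ that commutes asymptotically with $rL(H')r$ and satisfies $\|(\Delta^{1/2}-1)x_n\|_2\to0$. By Corollary \ref{local}(2), it is asymptotically supported in $H\Xi H$. On this set $\Delta$ takes finitely many values. So the sequence is asymptotically supported in $G_0\cap H\Xi H$, and $\|x_n-\E_{H'}(x_n)\|_2\to0$. The sequence $(\E_{H'}(x_n))$ is central in $rL(H')r$. Hence $(x_n)$ is trivial.

For constant sequences this shows that $rL(G_0)r$ is a factor. Then so is $rL(G)r$, whose center lies in the centralizer $rL(G_0)r$. By Theorem \ref{connes}(1), $rL(G)r$ is full.

The central support $z$ of $r$ in $L(G_0)$ is principal and minimal central. By Lemma \ref{principal} it equals all its conjugates, so it is central in $L(G)$, and $zp\neq0$. Thus $zpL(G)p$ is a full factor and a direct summand of $pL(G)p$. The centralizer of $\tau$ on it is the $\mathrm{II}_1$ factor $zpL(G_0)p$. For every $g\in G$, the element $zpu_gzp$ is nonzero by Lemma \ref{principal}. So the point spectrum of the modular operator is all of $\Delta(G)$. Now Theorem \ref{connes}(3) gives (3).

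\emph{Case 3: $\mathscr F_0$ has noncompact members, and $z_HL(H)$ is of type $\mathrm I$ with diffuse center for all of them.} Fix one such $H$, and put $q=z_Hp$ and $H''=(H')'$. Let $\tilde H\in\mathscr F_0$ contain $H''$, and let $\mathcal Z$ be the center of $z_{\tilde H}L(\tilde H)$.

The algebra $q\mathcal Z$ is diffuse, and its unit $r=qz_{\tilde H}$ is principal. It commutes with the diffuse algebra $qL(H)q$, so it lies in $L(H')$ by Corollary \ref{local}(1). In turn, $rL(\tilde H)r$ commutes with $q\mathcal Z$, so it lies in $L(H'')$. For $g\in\tilde H\setminus H''$ we would get
$$ru_gr=\E_{H''}(ru_gr)=r\,\E_{H''}(u_g)\,r=0,$$
contrary to Lemma \ref{principal}. Hence $\tilde H=H''$, and so $G_0=H''\in\mathscr F_0$.

Since $G_0$ is normal and noncompact, Corollary \ref{local} gives $G=G_0\Xi G_0$ for a compact set $\Xi$. So the group $\Delta(G)$ is finite, hence trivial. The summand $z_GpL(G)p$ gives (2).

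For the last assertion, $\tau$ is a faithful finite trace on $pL(G)p$ if $\Lambda(\phi)=\{1\}$. If $\Lambda(\phi)\neq\{1\}$, then (1) or (3) holds, and $\V(\phi)$ is not finite. $\hfill\square$

\section{Proofs of Theorems \ref{main} and \ref{realize}}

We construct symbols by prescribing their monodromy. Let $(g_i)$ be a countable family of permutations of a countable set $F$. Its \emph{cycle graph} has one vertex for each point of $F$ and one for each cycle, finite or infinite, of each $g_i$. Each point is joined to the cycles that contain it.

\begin{lem}\label{blaschke}
Suppose that the cycle graph is a tree, and that the point stabilizers in $\Gamma=\langle g_i\rangle$ have finite orbits. Then there is an interpolating Blaschke product $B$ such that $\V(B)$ is isomorphic to the commutant $\Gamma'$ of $\Gamma$ on $\ell^2(F)$.
\end{lem}

\begin{proof}
Choose a set $A=\{\zeta_i\}$ of distinct points of $(0,1)$ with no accumulation point in $\D$. The domain $\D\setminus A$ is homotopy equivalent to a wedge of circles, one around each $\zeta_i$. Take its covering with fiber $F$ and monodromy $(g_i)$, and fill in the punctures that correspond to finite cycles.

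The resulting Riemann surface is homotopy equivalent to the Schreier graph with a disk attached along each finite cycle, and hence to the cycle graph. So it is simply connected. It carries a nonconstant bounded holomorphic function, namely the projection $B$, and we may identify it with $\D$.

A covering has no asymptotic value in its base. So the radial limits of $B$ lie on the circle or in $A$. As $A$ is countable, $B$ is inner. As $0$ is not a radial limit, $B$ has no singular factor. All branches of $B^{-1}$ at $0$ exist on one disk $|\zeta|<\delta$, and the Schwarz lemma gives $(1-|z|^2)|B'(z)|\geq\delta$ at every zero. Thus $B$ is interpolating.

The components of $\mathcal S_B$ correspond to the $\Gamma$-orbits in $F\times F$. So each of them is, in either variable, a finite covering over $\D\setminus B^{-1}(A)$. The symmetric functions of its branches are bounded and extend to $\D$. As in Step 3 of Proposition \ref{hecke}, the component is proper. Hence $R=\mathcal S_B$, the group $G$ is the closure of $\Gamma$, and Proposition \ref{hecke} applies.
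\end{proof}

We recall some facts from \cite[Sections 4--6]{Sh}. Let $\ell_1,\ell_2$ be the creation operators of two orthonormal vectors on the full Fock space, and let $0<\lambda\leq1$. The generalized circular element $y=\ell_1+\sqrt\lambda\,\ell_2^*$ generates a factor $T_\lambda$, on which the vacuum state $\varphi_\lambda$ is faithful. For $\lambda=1$ this is the free group factor $L(\mathbb F_2)$ \cite{VDN}. The distribution of $y^*y$ has no atoms, and $\varphi_\lambda((yy^*)^k)=\lambda\varphi_\lambda((y^*y)^k)$ for $k\geq1$. If numbers $\lambda_j\in(0,1)$ generate the group $\Lambda$, then the free product of the $(T_{\lambda_j},\varphi_{\lambda_j})$ is $T_\Lambda$. Its type is $\mathrm{III}_\lambda$ if $\Lambda=\lambda^\Z$ with $\lambda<1$, and $\mathrm{III}_1$ otherwise.

For $1\leq m\leq n$ and $n\geq2$, let $\mathcal T_{m,n}$ be the directed tree in which every vertex has $m$ incoming and $n$ outgoing edges. Fix a vertex $o$, and let $\omega$ be the vector state of $\delta_o$.

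\begin{prop}\label{tree}
The vertex set of $\mathcal T_{m,n}$ carries a finite family of permutations that satisfies the hypotheses of Lemma \ref{blaschke}, and for which
$$\Gamma'\cong B(\ell^2)\ \text{ if }m=1,\qquad (\Gamma',\omega)\cong(T_{m/n},\varphi_{m/n})\ \text{ if }m\geq2.$$
\end{prop}

\begin{proof}
\emph{Step 1: the permutations.} Choose a directed line $\gamma$ through $o$, and an automorphism $t$ that translates $\gamma$ by one step. Removing $o$ leaves outgoing branches $O_1,\dots,O_n$ and incoming branches $I_1,\dots,I_m$, where $O_1$ and $I_1$ meet $\gamma$. For $j\geq2$, let $\alpha_j$ be an involutive automorphism that exchanges $O_1$ and $O_j$ and fixes all other vertices. Let $\beta_j$ exchange $I_1$ and $I_j$ in the same way. Our family consists of $t$, the $\alpha_j$ and the $\beta_j$.

To see that the cycle graph is a tree, discard the cycles of length one and contract each $t$-orbit to a node. The $2$-cycles become edges between nodes. The vertices $v$ of the branches $O_j$ and $I_j$ with $j\geq2$ represent each $t$-orbit other than $\gamma$ exactly once. Each such $v$ lies in exactly one $2$-cycle, and each $2$-cycle contains exactly one such $v$. The other point of that $2$-cycle is strictly closer to $\gamma$. So the edges are in bijection with the nodes other than $\gamma$, and each leads from its node to a node closer to $\gamma$. Such a graph is a tree. In particular, $\Gamma$ is transitive and $\omega$ is faithful on $\Gamma'$.

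\emph{Step 2: the commutant.} The stabilizers have finite orbits, because $\Gamma$ acts by automorphisms of a locally finite tree. At any vertex, any two outgoing branches are exchanged by a conjugate of some $\alpha_j$ that fixes all other vertices. The same holds for incoming branches. By induction on the length, the stabilizer of $o$ is transitive on the nonbacktracking paths from $o$ with a given pattern of forward and backward steps.

Let $x\delta_v=\sum_{v\to v'}\delta_{v'}$. A word $w$ in $x$ and $x^*$, read from the right, prescribes a pattern of forward and backward steps. Let $A_w\delta_v$ be the sum of the $\delta_{v'}$ over the endpoints $v'$ of the nonbacktracking paths from $v$ with this pattern. We have just shown that the $A_w$ weakly span $\Gamma'$. They have two properties.
\begin{itemize}
\item[(a)] As an operator, $w$ is $A_w$ plus a combination of the $A_{w'}$, where $w'$ arises from $w$ by successively deleting pairs $xx^*$ or $x^*x$. Also $\omega(A_w)=0$ unless $w$ is empty.
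\item[(b)] $A_wA_{w'}=A_{ww'}$ if the last letter of $w$ is the first letter of $w'$.
\end{itemize}
By (a), $x$ generates $\Gamma'$. If $m=1$, then $x/\sqrt n$ is an isometry and $\|(x^*/\sqrt n)^k\delta_v\|^2=n^{-k}$. So it is a unilateral shift, and it generates a copy of $B(\ell^2)$.

\emph{Step 3: the case $m\geq2$.} Put $\lambda=m/n$. The alternating paths from $o$ that start forward form a biregular tree with degrees $n$ and $m$, in which $o$ has degree $n$. The spectral measure of its adjacency operator at $o$ has no atoms, because $n\geq m\geq2$ \cite{GM}. So the distribution of $|x|$ has no atoms. The entries of $x(x^*x)^{k-1}$ along all edges have a common value $\kappa$. Hence $\omega((x^*x)^k)=n\kappa$ and $\omega((xx^*)^k)=m\kappa$, that is,
\begin{equation}\label{kms}
\omega((xx^*)^k)=\lambda\,\omega((x^*x)^k),\qquad k\geq1.
\end{equation}

For an alternating word $w$ in $x$ and $x^*$, put $w^\circ=w$ if its length is odd, and $w^\circ=w-\omega(w)$ if its length is even. By (a), $w^\circ$ is a combination of operators $A_{w'}$, where $w'$ is nonempty and has the same first and last letters as $w$. So (b) gives
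\begin{equation}\label{rdiag}
\omega(w_1^\circ\cdots w_k^\circ)=0
\end{equation}
whenever the $w_j$ are alternating and each ends with the first letter of the next. This is the criterion for R-diagonality in \cite{BD}. By splitting an arbitrary word into maximal alternating blocks and using induction on its length, we see that (\ref{kms}), (\ref{rdiag}) and the distribution of $|x|$ determine all $*$-moments.

The generalized circular element $y$ also satisfies (\ref{kms}) and (\ref{rdiag}). Indeed, (a) and (b) hold for $y$ when $A_w$ is the sum of the terms of $w$ in which all creation operators stand to the left of all annihilation operators.

Write $x=u|x|$. Choose a measure isomorphism $h$ that carries the distribution of $|x|$ to that of $|y|$, and put $\tilde x=u\,h(|x|)$. Then $\tilde x$ generates $\Gamma'$. Since $|x|$ is injective, (\ref{kms}) gives $\omega(uf(|x|)u^*)=\lambda\omega(f(|x|))$ for bounded Borel functions $f$. So $\tilde x$ satisfies (\ref{kms}). Each $w^\circ$ formed from $\tilde x$ is a weak limit of combinations of those formed from $x$ with the same first and last letters. So $\tilde x$ satisfies (\ref{rdiag}) as well. Thus $\tilde x$ and $y$ have the same $*$-moments for faithful normal states, which proves the proposition.
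\end{proof}

The next proof combines these examples freely. It is a permutation version of Klein combination; compare \cite{Bu}.

\vskip2mm
\noindent\textbf{Proof of Theorem \ref{realize}.}
Choose generators $\lambda_j=m_j/n_j$ of $\Lambda$ with $2\leq m_j<n_j$. Let $(F_j,o_j,\Gamma_j)$ be given by Proposition \ref{tree}. Let $F$ consist of the empty word $o$ and all words $v_1\cdots v_k$ with $v_l\in F_{j_l}\setminus\{o_{j_l}\}$ and $j_l\neq j_{l+1}$. For each $j$,
$$F=F_j\times\{\text{words that do not begin with a letter of }F_j\},$$
and we let $\Gamma_j$ act on the first coordinate. Take the union of the generating families, and let $\Gamma$ be the group it generates. The incidence graph of the points of $F$ and the orbits of the groups $\Gamma_j$ is a tree, and the cycle graph of each such orbit is a tree. Hence the cycle graph of the union is a tree.

The space $(\ell^2(F),\delta_o)$ is the free product of the spaces $(\ell^2(F_j),\delta_{o_j})$, and $\delta_{o_j}$ is cyclic for $\Gamma_j$. By Voiculescu's commutation theorem \cite[Theorem 1.6.5]{VDN}, $\Gamma'$ is generated by the algebras $\Gamma_j'$ acting on the last letter. These are free for the state of $\delta_o$, which is faithful on $\Gamma'$. So $\Gamma'\cong T_\Lambda$.

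Applying products of the operators $A_w\in\Gamma_j'$ to $\delta_o$ gives finitely supported vectors that are fixed by the stabilizer of $o$. Their supports cover $F$, so the stabilizer has finite orbits. Lemma \ref{blaschke} now gives $B$ with $\V(B)\cong T_\Lambda$.

A type III factor on a separable Hilbert space is anti-isomorphic to its commutant, and transposition of matrices is an anti-automorphism of $\Gamma'$. Therefore $\mathcal W^*(B)\cong\V(B)$. $\hfill\square$

\vskip2mm
\noindent\textbf{Proof of Theorem \ref{main}.}
Let $\V(\phi)$ be a factor. Alternative (2) of Theorem \ref{structure} is impossible. Alternative (1) gives type $\mathrm I_1$ or $\mathrm I_\infty$. Alternative (3) gives a full factor of one of the other listed types, since $\Lambda(\phi)\subseteq\Q_+$.

Conversely, $\phi(z)=z$ gives type $\mathrm I_1$. The trees $\mathcal T_{1,2}$ and $\mathcal T_{2,2}$ give types $\mathrm I_\infty$ and $\mathrm{II}_1$. Theorem \ref{realize} gives type $\mathrm{III}_\lambda$ for $\Lambda=\lambda^\Z$ with $\lambda\in\Q\cap(0,1)$, and type $\mathrm{III}_1$ for $\Lambda=\Q_+$. $\hfill\square$

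\section{Two examples}

The failure of finiteness can be seen from an explicit formula. Bounded symbols that are invariant under a self-map of the disk were used by Cowen \cite{Cow} in the study of commutants on the Hardy space.

\begin{exam}
Identify $\D$ with the upper half-plane, and let $\rho(z)=2z-1/z$. The iterates satisfy $\operatorname{Im}\rho^{\circ k}(z)\geq2^k\operatorname{Im}z$. So $2^{-k}\rho^{\circ k}$ converges to a self-map $\sigma$ of the half-plane with $\sigma\circ\rho=2\sigma$. The function
$$\phi=\exp\Big(\frac{2\pi i}{\log2}\log\sigma\Big)$$
is bounded and nonconstant, and $\phi\circ\rho=\phi$. The graph of $\rho$ is a proper component of $\mathcal S_\phi$ with degrees $1$ and $2$. Accordingly, $f\mapsto2^{-1/2}(f\circ\rho)\rho'$ is a nonunitary isometry in $\V(\phi)$.
\end{exam}

Lemma \ref{compact} also settles a question about thin Blaschke products. An inner function is \emph{prime} if in each of its representations as a composition of two inner functions, one of the two is a M\"obius map. Guo, Huang, Li and Zhao \cite{GHLZ} conjectured that the following are equivalent for a thin Blaschke product $B$:
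\begin{itemize}
\item[(i)] $B$ is prime;
\item[(ii)] $\V(B)=\C I$;
\item[(iii)] $\mathcal S_B$ has exactly two irreducible components.
\end{itemize}
They proved (iii)$\Rightarrow$(ii)$\Rightarrow$(i). Here is the remaining implication.

\begin{exam}
A thin Blaschke product $B$ is a branched covering of $\D$ with finitely many critical points over each compact set \cite[Section 2]{GH3}. So its monodromy on a regular fiber is a transitive group of finitely supported permutations of an infinite set.

Suppose that this group has a proper block with more than one point. Some element moves the block off itself, so the block is finite. As in Lemma \ref{blaschke}, the components of $\mathcal S_B$ through pairs of its points are proper. Take $z_0$ in the block, and let $H$ be the stabilizer of the block in $G$. Lemma \ref{compact} gives a finite Blaschke product $B_H$ of order at least two with $\mathcal S_{B_H}\subseteq\mathcal S_B$. Then $B=\psi\circ B_H$ with $\psi$ inner and of infinite valence, so $B$ is not prime.

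Thus the monodromy of a prime $B$ is primitive. By the Jordan--Wielandt theorem \cite[Theorem 3.3D]{DM}, a primitive group on an infinite set that contains a nontrivial finitely supported permutation contains the alternating group. So it has exactly two orbits on pairs, and (iii) holds.
\end{exam}

\end{document}
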